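\documentclass{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}
\newcommand{\q}{{\boldsymbol q}}
\newcommand{\pq}{{\boldsymbol p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NCo}{\mathrm{NC}^1}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ppoly}{\mathrm{P}/\poly}
\newcommand{\cli}{\textsc{Clique}}
\newcommand{\reach}{\textsc{Reach}}

\begin{document}

\title{On Query Rewriting over Shallow \OWLQL{} Ontologies:\\ A Proof without Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

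\begin{abstract}
We give a short proof of the theorem of Kikot, Kontchakov, Podolskii and Zakharyaschev on the size of rewritings of conjunctive queries over \OWLQL{} ontologies of depth 1 and 2. All the upper bounds come from one 2-CNF, which is read off the query and records which variables are mapped to labelled nulls. The lower bounds come from two subqueries of two atoms each: one expresses an implication at depth~1, the other an equivalence at depth~2. The proof needs no tree-witness rewriting, hypergraph programs or simulations of branching programs. From circuit complexity, it uses only classical results on which the original proof also relies.
\end{abstract}

\section{Introduction}

The subject of this note is the cost of compiling an \OWLQL{} ontology $\T$ into a conjunctive query (CQ) $\q$. The result of the compilation, a \emph{rewriting}, must return over any data $\A$ exactly those answers to $\q$ that follow from $\T$ and $\A$. It can be a first-order (FO) formula, a positive existential (PE) formula or a nonrecursive datalog (NDL) program.

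Kikot, Kontchakov, Podolskii and Zakharyaschev~\cite{icalp} obtained exponential lower bounds for PE- and NDL-rewritings using ontologies whose chases have long chains of labelled nulls. They then determined what happens when these chains have length 1 or 2~\cite{shallow}. Their main theorem consists of five claims:
\begin{enumerate}\itemsep=0pt
\item[(\emph{i})] at depth 1, NDL-rewritings of polynomial size always exist;
\item[(\emph{ii})] at depth 1, some CQs and ontologies of size $\poly(n)$ require PE-rewritings of size $n^{\Omega(\log n)}$;
\item[(\emph{iii})] at depth 1, tree-shaped CQs have PE-rewritings of size $O(|\T|\cdot|\q|^2)$;
\item[(\emph{iv})] at depth 1, FO-rewritings of polynomial size always exist iff $\NL/\poly\subseteq\NCo$;
\item[(\emph{v})] at depth 2, some CQs and ontologies of size $\poly(n)$ require PE- and NDL-rewritings of size $2^{n^{\Omega(1)}}$ and, unless $\NP\subseteq\Ppoly$, FO-rewritings of superpolynomial size.
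\end{enumerate}

The proof in~\cite{shallow} starts from the tree-witness rewriting of~\cite{kr}, abstracts it to a hypergraph function, and computes this function by a hypergraph program. It then simulates programs of degree 2 by nondeterministic branching programs and conversely, and translates hypergraphs back into CQs and ontologies. Claim~(\emph{iii}) needs a second, recursive rewriting, and (\emph{v}) a dedicated encoding of cliques. The later accounts known to us, the survey~\cite{survey} and the journal article~\cite{jacm}, also go through hypergraph programs, which serve there for further classes of CQs as well.

We prove (\emph{i})--(\emph{v}) without these intermediate models. At depth 1, a match of a CQ is described by one individual and one bit for each variable, and the conditions on the bits form a 2-CNF. Removing the bits by resolution gives (\emph{i}), removing them by case analysis gives (\emph{iii}), and the membership of 2-CNF unsatisfiability in $\NL$ gives one half of (\emph{iv}). For (\emph{ii}) and the other half of (\emph{iv}), we express non-reachability over a chase with two elements. For (\emph{v}), we express satisfiability of an arbitrary CNF over a chase with one branch for each literal.

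Several ingredients are borrowed. A 2-CNF already occurs in~\cite{shallow}, inside the simulation of hypergraph programs; we write it down directly from the CQ. Our clauses~\eqref{c3} are a one-variable form of the tree-witness formulas of~\cite{kr}. Splitting a tree in the middle comes from~\cite{shallow}. So does the idea of a predicate that leads away from the root on one branch of the chase and towards it on the others, which is reused in~\cite{jacm}. Rewritings that branch on the types of query variables appear in~\cite{pods}. Lemma~\ref{down} and the use of CNFs for lower bounds (at unbounded depth) are from~\cite{icalp}. Variable elimination is due to Davis and Putnam~\cite{dp} and, for binary clauses, Krom~\cite{krom}; the monotone complexity of satisfiability problems, including 2-SAT, is classified in~\cite{co}.

As in~\cite{shallow}, rewritings may use equality but no individual constants. With two special constants, polynomial rewritings always exist~\cite{gs}.

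\section{The 2-CNF Rewriting}

We work in the setting of~\cite{shallow}. Predicates in ontologies, CQs and data are unary or binary. An \emph{ontology} $\T$ is a finite nonempty set of constant-free \emph{tgds} $\varphi(\vec x)\to\exists\vec y\,\bigwedge_i\psi_i(\vec x,\vec y)$, each with at most two variables, where $\varphi$ and the $\psi_i$ are atoms. A \emph{data instance} $\A$ is a finite nonempty set of ground atoms, or \emph{facts}. We also view it as a structure on the set $\ind(\A)$ of its individuals. A \emph{CQ} $\q(\vec x)$ is a conjunction of constant-free atoms under a prefix $\exists\vec y$. Two distinct variables of $\q$ are \emph{neighbours} if they share an atom, and $\q$ is \emph{tree-shaped} if this relation forms a tree. We write $|\cdot|$ for the number of symbols.

An \emph{FO-rewriting} of $\q$ and $\T$ is a formula $\q'(\vec x)$ such that
\[
\T,\A\models\q(\vec a)\quad\text{iff}\quad\A\models\q'(\vec a),\qquad\text{for all $\A$ and $\vec a\subseteq\ind(\A)$}.
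\]
It is a \emph{PE-rewriting} if it uses only $\land$, $\lor$ and $\exists$. In an \emph{NDL-rewriting}, $\q'$ is a predicate defined by a nonrecursive datalog program, in which every variable in the head of a rule also occurs in its body. The truth values $\top$ and $\bot$ are allowed, as they can be simplified away. A rewriting \emph{over complete data} need only work for those $\A$ that contain all facts over $\ind(\A)$ following from $\T$ and $\A$. We prove the upper bounds over arbitrary data and the lower bounds over complete data, so (\emph{i})--(\emph{v}) hold under either convention.

For a fact $\beta$, let $\C_\beta$ be the chase of $\T$ and $\{\beta\}$. Each null in it is created by applying a tgd to a single element, its \emph{parent}. A binary atom containing a null is either a loop or joins a null with its parent. Put
\[
\C_{\T,\A}=\bigcup\nolimits_{\beta\in\A}\C_\beta,
\]
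with disjoint sets of nulls for distinct $\beta$. Since the bodies of tgds are single atoms, this is a model of $\T$ and $\A$, and it maps homomorphically into every other model. Hence $\T,\A\models\q(\vec a)$ iff $\C_{\T,\A}\models\q(\vec a)$.

A \emph{chain} is a sequence of nulls, each of which is the parent of the next and shares an atom with it. We say that $\T$ is \emph{of depth} $k$ if the longest chain in the $\C_\beta$ has $k$ members and no null carries a loop. (Loops are also excluded in~\cite{shallow}; Section~\ref{sec:two} shows that they must be.) In particular, \emph{at depth $1$ no binary atom has nulls in both positions.}

We need one piece of notation. Let $\pq(\vec z)$ be a CQ, where $\vec z$ is $z_1$ or $z_1,z_2$. A \emph{basic formula} $\varrho(\vec z)$ is an atom whose variables outside $\vec z$ are existentially quantified, possibly conjoined with $z_1=z_2$. Let $\pq^*(\vec z)$ be the disjunction of all basic $\varrho$ with $\T\models\varrho\to\pq$, up to renaming of bound variables. The predicate of such a $\varrho$ occurs in $\T$ or is the only predicate of $\pq$, so $|\pq^*|=O(|\T|)$. We have:
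\begin{align}
&\text{if }\A\models\pq^*(\vec a),\text{ then }\T,\A\models\pq(\vec a);\label{sound}\\
&\text{if }\C_\beta\models\pq(\vec a)\text{ for some }\beta\in\A\text{ containing }\vec a,\text{ then }\A\models\pq^*(\vec a).\label{compl}
\end{align}
The first claim is immediate. For the second, turn $\beta$ into a disjunct of $\pq^*$ by replacing each $a_i$ with $z_i$ and the remaining individual, if any, with a bound variable. If $a_1=a_2$, use $z_1$ and add $z_1=z_2$.

Now let $\q(\vec x)$ be a CQ with quantified variables $\vec y$. For $y\in\vec y$, obtain the CQ $\q_y(u)$ by taking the atoms of $\q$ that contain $y$, replacing all neighbours of $y$ with a fresh variable $u$, and quantifying $y$. Take a propositional variable $s_y$, to be read as `$y$ is sent to a null'; in that case the first-order variable $y$ will name the parent of the null. Let $\Phi(\vec x,\vec y,\vec s)$ be the conjunction of the formulas
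\begin{align}
&\alpha^*\ \lor\bigvee_{y\in\vec y\text{ occurs in }\alpha}s_y, &&\text{for each atom $\alpha$ of $\q$},\label{c1}\\
&\bot\ \lor\ \neg s_y\lor\neg s_{y'}, &&\text{for each atom $R(y,y')$ of $\q$ with $y,y'\in\vec y$},\label{c2}\\
&\Bigl(\q_y^*(y)\land\bigwedge_{z\text{ a neighbour of }y}(z=y)\Bigr)\ \lor\ \neg s_y, &&\text{for each $y\in\vec y$},\label{c3}
\end{align}
where $y$ and $y'$ in~\eqref{c2} may coincide. Each conjunct has the form $\gamma\lor C$, where $\gamma$, the \emph{guard}, is a PE-formula and $C$ is a clause with at most two literals over $\vec s$. We call any such conjunction a \emph{guarded 2-CNF}. Note that $|\Phi|=O(|\T|\cdot|\q|)$.

\begin{example}
Let $\T=\{A(x)\to\exists y\,(R(x,y)\land B(y))\}$ and $\q(x)=\exists y\,(R(x,y)\land B(y))$. Up to equivalence,
\[
\Phi\ =\ \bigl(R(x,y)\lor s_y\bigr)\land\bigl(B(y)\lor s_y\bigr)\land\bigl((A(y)\land x=y)\lor\neg s_y\bigr).
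\]
The two values of $s_y$ give the two disjuncts of the rewriting $\exists y\,\bigl[(R(x,y)\land B(y))\lor(A(y)\land x=y)\bigr]$.
\end{example}

\begin{theorem}\label{cnf}
If $\T$ is of depth $1$, then $\T,\A\models\q(\vec a)$ iff $\A\models\exists\vec y\,\exists\vec s\;\Phi(\vec a,\vec y,\vec s)$, for all $\A$ and $\vec a\subseteq\ind(\A)$.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ Let $h\colon\q\to\C_{\T,\A}$ be a homomorphism with $h(\vec x)=\vec a$. Make $s_y$ true iff $h(y)$ is a null; then~\eqref{c2} holds. We define an assignment $g$ of individuals to variables. If $h(z)$ is an individual, let $g(z)=h(z)$. If $h(y)$ is a null of $\C_\beta$, then all atoms containing it lie in $\C_\beta$, and the binary ones join it to one and the same individual of $\beta$, its parent. Let $g(y)$ be this individual, or any individual of $\beta$ if there are no such binary atoms. Then $g(z)=g(y)$ for all neighbours $z$ of $y$, and $\C_\beta\models\q_y(g(y))$, so~\eqref{c3} holds by~\eqref{compl}. Finally, if no variable of an atom $\alpha$ is sent to a null, then $g(\alpha)=h(\alpha)$ lies in some $\C_\beta$, and~\eqref{c1} holds by~\eqref{compl}.

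$(\Leftarrow)$ Suppose $\Phi$ is true in $\A$ under $g$ and $\vec s$, with $g(\vec x)=\vec a$, and let $\I$ be a model of $\T$ and $\A$. Call $y$ \emph{marked} if $s_y$ is true. For marked $y$, \eqref{c3} and~\eqref{sound} give $\I\models\q_y(g(y))$; let $h(y)$ be a witness for the quantifier of $\q_y$. On all other variables, let $h$ agree with $g$. An atom of $\q$ without marked variables is true in $\I$ under $h$ by~\eqref{c1} and~\eqref{sound}. If an atom contains a marked $y$, then its other variable, if any, is unmarked by~\eqref{c2} and has value $g(y)$ by~\eqref{c3}. So the atom is true by the choice of $h(y)$. Thus $\I\models\q(\vec a)$.
\end{proof}

\section{Rewritings, Formulas and Circuits}

By Theorem~\ref{cnf}, if $\exists\vec s\,\Phi$ is equivalent to a Boolean combination $\chi$ of the guards, then $\exists\vec y\,\chi$ is an FO-rewriting. It is a PE-rewriting if $\chi$ is monotone. Circuits give NDL-rewritings in the usual way.

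\begin{lemma}\label{up}
Let $\T$ be of depth $1$. If a monotone circuit of size $N$ computes $\exists\vec s\,\Phi$ from the guards, then $\q$ and $\T$ have an NDL-rewriting of size polynomial in $N$, $|\q|$ and $|\T|$.
\end{lemma}
\begin{proof}
Include the connectives of the guards in the circuit, and give each node $v$ a predicate $G_v(\vec x,\vec y)$. An $\land$-gate is defined by one rule and an $\lor$-gate by two. An input is now an equality or a possibly quantified atom, and is defined by the rule with that equality or atom as its body ($\top$ has an empty body and $\bot$ no rule). Add $\q'(\vec x)\leftarrow G_{\mathrm{output}}(\vec x,\vec y)$. To make head variables occur in bodies, add to every body the atoms $\mathit{Dom}(z)$, for $z\in\vec x\cup\vec y$. Here $\mathit{Dom}$ is defined by $O(|\q|+|\T|)$ rules as the set of individuals occurring in facts with a predicate from $\q$ or $\T$. No answer is lost, because the assignment $g$ constructed in the proof of Theorem~\ref{cnf} takes only such values.
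\end{proof}

In the other direction, a rewriting becomes propositional when there is only one individual. The next lemma holds at any depth.

\begin{lemma}\label{down}
Let $\q$ have no free variables. Let $\A_0$ be a data instance and $\beta_1,\dots,\beta_r$ distinct facts outside it, all over a single individual $a$. Suppose that $\A_{\vec e}=\A_0\cup\{\beta_i\mid e_i=1\}$ is complete for every $\vec e\in\{0,1\}^r$, and let $f(\vec e)=1$ iff $\T,\A_{\vec e}\models\q$. Then an FO-, PE- or NDL-rewriting of size $N$ over complete data yields, respectively, a formula, a monotone formula or a monotone circuit of size $O(N)$ for $f$.
\end{lemma}
\begin{proof}
Delete the quantifiers and replace all variables with $a$. Read $\beta_i$ as $e_i$, equalities and the facts of $\A_0$ as $\top$, and all other data atoms as $\bot$. In a program, each derived atom is then the disjunction of its value in the data and the bodies of its rules. These definitions are acyclic, so they form a monotone circuit.
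\end{proof}

Our graphs have vertex set $\{1,\dots,n\}$ and are given by one variable for each possible edge or arc. The function $\reach_n$ tests whether a directed graph has a path from $1$ to $n$, and $\cli_{n,k}$ whether an undirected graph has a $k$-clique. As in~\cite{shallow}, $\NCo$ is the nonuniform class of functions with polynomial-size formulas. We use the following known results.
\begin{enumerate}\itemsep=0pt
\item[(F1)] Monotone formulas testing whether $1$ and $n$ are connected in an undirected graph have size $n^{\Omega(\log n)}$~\cite{kw}.
\item[(F2)] For $k=\lfloor\frac14(n/\log n)^{2/3}\rfloor$, monotone circuits for $\cli_{n,k}$ have size $2^{\Omega((n/\log n)^{1/3})}$~\cite{ab}.
\item[(F3)] Unsatisfiability of 2-CNFs is in $\NL$, and the clique problem is $\NP$-complete. Every function in $\NL/\poly$ is obtained from $\reach_n$, with polynomial $n$, by substituting literals and constants for the variables (take the configuration graph). See, e.g.,~\cite{papa}.
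\end{enumerate}

\section{Ontologies of Depth 1}

\begin{theorem}[claim (\emph{i})]
If $\T$ is of depth $1$, then every CQ $\q$ has an NDL-rewriting of size polynomial in $|\q|$ and $|\T|$.
\end{theorem}
\begin{proof}
We eliminate the $m\le|\q|$ variables $\vec s$ from $\Phi$ one at a time. We keep the formula in the form $\bigwedge_C(\gamma_C\lor C)$, with exactly one conjunct for each non-tautological clause $C$ of at most two literals over the remaining variables. To reach this form, discard tautological clauses, give missing clauses the guard $\top$, and merge repeated ones using $(\gamma\lor C)\land(\gamma'\lor C)\equiv(\gamma\land\gamma')\lor C$.

The conjuncts mentioning a variable $s$ are together equivalent to $(s\lor\varphi)\land(\neg s\lor\psi)$, where
\[
\varphi=\bigwedge\nolimits_D(\gamma_{s\lor D}\lor D),\qquad\psi=\bigwedge\nolimits_D(\gamma_{\neg s\lor D}\lor D),
\]
and $D$ ranges over the empty clause and the literals of the other variables. We replace them using
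\[
\exists s\,\bigl[(s\lor\varphi)\land(\neg s\lor\psi)\bigr]\ \equiv\ \varphi\lor\psi\ \equiv\ \bigwedge\nolimits_{D,D'}\bigl((\gamma_{s\lor D}\lor\gamma_{\neg s\lor D'})\lor(D\lor D')\bigr).
\]
The result is again a guarded 2-CNF, and its guards are computed from the old ones by $O(m^2)$ gates $\lor$ and $\land$. After $m$ steps only the empty clause is left, and its guard is equivalent to $\exists\vec s\,\Phi$. This gives a monotone circuit with $O(|\q|^3)$ gates, and Lemma~\ref{up} applies.
\end{proof}

For the lower bounds, take binary predicates $S$ and $R_{ij}$, for $1\le i\ne j\le n$. Let $\T_n$ consist of the single tgd
\[
A(x)\ \to\ \exists y\,\Bigl[B(y)\land\bigwedge\nolimits_P\bigl(P(x,y)\land P(y,x)\bigr)\Bigr],
\]
where $P$ ranges over these predicates. It is of depth 1. Define
\[
I_{ij}(y,y')=\exists z\,\bigl(S(y,z)\land R_{ij}(z,y')\bigr),\qquad
\q_n=\exists y_1\dots y_n\,\Bigl[B(y_1)\land A(y_n)\land\bigwedge_{i\ne j}I_{ij}(y_i,y_j)\Bigr].
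\]
Here and below, inner quantifiers are renamed apart and moved to the front to obtain a CQ. A directed graph $G$ is represented by the complete data instance
\[
\A_G=\{A(a),\,S(a,a)\}\cup\{R_{ij}(a,a)\mid(i,j)\text{ is \emph{not} an arc of }G\}.
\]

\begin{lemma}\label{cut}
$\T_n,\A_G\models\q_n$ iff $G$ has no path from $1$ to $n$.
\end{lemma}
\begin{proof}
The chase has two elements: $a$, the only element of $A$, and a null $b$, the only element of $B$. The relation $S$ contains all pairs except $(b,b)$. If $(i,j)$ is not an arc, then $z=a$ satisfies $I_{ij}(y,y')$ for all $y$ and $y'$. If it is an arc, then $R_{ij}(z,y')$ means $z\ne y'$, so $I_{ij}(y,y')$ means `if $y=b$ then $y'=b$'. Thus the $y_i$ satisfy the body of $\q_n$ iff the set $\{i\mid y_i=b\}$ contains $1$, omits $n$ and is closed under the arcs of $G$. Such a set exists iff there is no path from $1$ to $n$.
\end{proof}

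\begin{theorem}[claims (\emph{ii}) and (\emph{iv})]
Every PE-rewriting of $\q_n$ and $\T_n$ has size $n^{\Omega(\log n)}$. Moreover, $\NL/\poly\subseteq\NCo$ iff all CQs and ontologies of depth $1$ have FO-rewritings of polynomial size.
\end{theorem}
\begin{proof}
By Lemmas~\ref{down} and~\ref{cut}, an FO-rewriting of $\q_n$ and $\T_n$ of size $N$ gives a formula of size $O(N)$ for $\neg\reach_n(\neg\vec e)$. Exchanging $\land$ with $\lor$ and $\top$ with $\bot$, we obtain a formula for $\reach_n(\vec e)$. For a PE-rewriting this formula is monotone, and after identifying $e_{ij}$ with $e_{ji}$, (F1) gives $N=n^{\Omega(\log n)}$. For FO-rewritings of polynomial size, (F3) gives $\NL/\poly\subseteq\NCo$.

Conversely, assume this inclusion, and take any $\q$ and any $\T$ of depth 1. The formula $\exists\vec s\,\Phi$ says that the clauses with false guards form a satisfiable 2-CNF. By (F3) and the assumption, unsatisfiability of 2-CNFs over $\vec s$ has a polynomial-size formula, with one input for the presence of each clause. Negate this formula, and substitute for each input the statement that some guard of that clause is false. With the prefix $\exists\vec y$, the result is an FO-rewriting by Theorem~\ref{cnf}.
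\end{proof}

\section{Ontologies of Depth 2}\label{sec:two}

A second level of nulls takes us from 2-CNFs to arbitrary CNFs. Let $\Psi(\vec e,\vec s)$ be a CNF without tautological clauses in which the \emph{inputs} $\vec e$ occur only positively. Let $\ell$ and $\ell'$ range over the literals $e$, $s$ and $\neg s$, for $e\in\vec e$ and $s\in\vec s$, and let $C$ and $D$ range over the clauses of $\Psi$. The ontology $\T_\Psi$, of depth 2, has two tgds for each $\ell$:
\[
A_\ell(x)\to\exists y\,\Bigl[B_\ell(y)\land\bigwedge_{C\ni\ell}P_C(y)\land\bigwedge_{\ell'\ne\ell}R_{\ell'}(y,x)\Bigr],\qquad\qquad B_\ell(x)\to\exists y\,R_\ell(x,y).
\]
The CQ $\q_\Psi$ has a variable $y_C$ for each clause:
\begin{align*}
E_\ell(y,y')&=\exists z\,\bigl(R_\ell(y,z)\land R_\ell(y',z)\bigr),\\
\q_\Psi&=\exists\vec y\,\Bigl[\bigwedge_C P_C(y_C)\ \land\bigwedge_{\substack{s,\,C,\,D\\ s\in C,\ \neg s\in D}}\exists u\,\bigl(E_s(y_C,u)\land E_{\neg s}(u,y_D)\bigr)\Bigr].
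\end{align*}
Both have size polynomial in $|\Psi|$. Given values of the inputs, call all literals \emph{available} except the false inputs. The data instance $\A_{\vec e}=\{A_\ell(a)\mid\ell\text{ is available}\}$ is complete.

\begin{lemma}\label{sat}
$\T_\Psi,\A_{\vec e}\models\q_\Psi$ iff $\exists\vec s\,\Psi(\vec e,\vec s)$ is true.
\end{lemma}
\begin{proof}
The chase consists of one branch $a,b_\ell,c_\ell$ for each available $\ell$. The relation $R_\ell$ is a function defined exactly on the nulls $b_{\ell'}$: it sends $b_\ell$ to $c_\ell$ and all the others to $a$. So $E_\ell(y,y')$ says that $y$ and $y'$ are among these nulls, and $y=b_\ell$ iff $y'=b_\ell$.

The atom $P_C(y_C)$ says that $y_C=b_\ell$ for some available $\ell\in C$. Assume these atoms hold, and consider the conjunct for $s$, $C$ and $D$. If $y_C=b_s$, then $u$ must be $b_s$, and this choice works iff $y_D\ne b_{\neg s}$. If $y_C\ne b_s$, then $u=y_D$ works, because $s\notin D$. Thus $\q_\Psi$ holds iff we can select an available literal in every clause without selecting both $s$ and $\neg s$ for any $s$. This is the case iff $\Psi(\vec e,\vec s)$ is satisfiable.
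\end{proof}

\begin{theorem}[claim (\emph{v})]
There are CQs and ontologies of depth $2$, of size polynomial in $n$, all of whose PE- and NDL-rewritings have size $2^{\Omega((n/\log n)^{1/3})}$. If they have FO-rewritings of polynomial size, then $\NP\subseteq\Ppoly$.
\end{theorem}
\begin{proof}
Take $k$ as in (F2), and read $s_{ij}$ as `the $i$th member of the clique is $j$'. Then $\cli_{n,k}(\vec e)=\exists\vec s\,\Psi$, for the CNF $\Psi$ with the clauses
\[
s_{i1}\lor\dots\lor s_{in},\qquad\quad\neg s_{ij}\lor\neg s_{i'j},\qquad\quad\neg s_{ij}\lor\neg s_{i'j'}\lor e_{\{j,j'\}},
\]
where $1\le i\ne i'\le k$ and $1\le j\ne j'\le n$. By Lemmas~\ref{down} and~\ref{sat}, a PE- or NDL-rewriting of $\q_\Psi$ and $\T_\Psi$ of size $N$ gives a monotone circuit of size $O(N)$ for $\cli_{n,k}$, and (F2) applies.

In the same way, polynomial FO-rewritings give polynomial formulas for $\cli_{n,k}$. These decide whether a graph with $r$ vertices has an $l$-clique, for any $l\le r$ and large $r$. Indeed, take $n=r^2$, so that $r\le k\le n-r$. Add $k-l$ vertices adjacent to each other and to all old vertices, and fill up to $n$ with isolated vertices. Hence $\NP\subseteq\Ppoly$.
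\end{proof}

Lemma~\ref{sat} remains true, with $c_\ell=b_\ell$, if the second tgd is replaced by $B_\ell(x)\to R_\ell(x,x)$. So (\emph{i}) would fail if the definition of depth allowed loops on nulls.

It is pointed out in~\cite{shallow} that the hard instances have polynomial-size chases and polynomially many tree witnesses. The same holds here. A tree witness is determined by its internal variables, which form a connected set mapped to nulls. For $\q_n$, such a set is a single variable. For $\q_\Psi$, it is a single variable or a connected component of the $R_\ell$-atoms for some $\ell$, since only $R_\ell$ joins $b_\ell$ with $c_\ell$, and it joins them with nothing else.

\section{Tree-Shaped CQs}

When $\q$ is a tree, the variables $\vec s$ can be removed from $\Phi$ by case analysis alone.

\begin{theorem}[claim (\emph{iii})]
If $\T$ is of depth $1$, then every tree-shaped CQ $\q$ has a PE-rewriting of size $O(|\T|\cdot|\q|^2)$.
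\end{theorem}
\begin{proof}
The \emph{graph} of a guarded 2-CNF $\Theta$ joins two propositional variables if they share a clause. We claim that if this graph is a forest whose components have fewer than $2^d$ vertices each, then $\exists\vec s\,\Theta$ is equivalent to a monotone formula in the guards that uses the guard of each conjunct at most $2^d$ times.

For $d=0$ there are no variables, and $\Theta$ is the conjunction of its guards. Let $d>0$. Conjuncts with the empty clause can be left as they are, and the quantifiers distribute over the components, so we may assume that the graph is a tree. Every tree has a vertex $s$ whose removal leaves components of at most half its size. We have
\[
\exists\vec s\,\Theta\ \equiv\ \exists\vec s\,\Theta[s:=\bot]\ \lor\ \exists\vec s\,\Theta[s:=\top],
\]
where the substitutions delete satisfied conjuncts and false literals. The induction hypothesis for $d-1$ applies to both disjuncts, which proves the claim.

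The graph of $\Phi$ is a forest, because $s_y$ and $s_{y'}$ are joined only if $y$ and $y'$ are neighbours in $\q$. Take $d$ with $|\q|<2^d\le2|\q|$. By Theorem~\ref{cnf}, we obtain a PE-rewriting of size $O(|\q|\cdot|\Phi|)=O(|\T|\cdot|\q|^2)$.
\end{proof}

\section{Conclusions}

We have derived (\emph{i})--(\emph{v}) from three elementary statements about the chase: Theorem~\ref{cnf} and Lemmas~\ref{cut} and~\ref{sat}. They trace the gap between depths 1 and 2 to the fact that resolution preserves 2-CNFs, while depth 2 expresses all CNFs. Two small refinements come with the proof. The lower bound (\emph{ii}) needs only one tgd and one null. The bound in (\emph{iii}), stated in~\cite{shallow} over complete data, holds over arbitrary data without a further factor of $|\T|$.

We have not revisited the supplementary results of~\cite{shallow}, which concern hypergraph programs themselves, upper bounds in terms of tree witnesses, and ontologies of arbitrary depth. It would be interesting to know whether the other cases classified in~\cite{jacm} admit equally direct proofs.

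\end{document}
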